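\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LO}{\mathcal{LO}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}


\begin{document}

\title{Orderings and flexibility of one-relator groups and limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if $G$ has a presentation with at least three generators and one relator, then every action of $G$ on the line without global fixed points is a limit of such actions that are not semi-conjugate to it. When $G$ is torsion-free, its space of left orders is therefore a Cantor set. This answers a question of Alonso and Brum.

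The perturbations are affine actions on ordered spaces of formal series, so constructing them is a linear problem. We also solve this problem for finitely presented left-orderable groups that are free-by-amenable and have positive first $\ell^2$-Betti number. In particular, there are no isolated left orders on non-abelian limit groups, or on fundamental groups of compact orientable irreducible $3$-manifolds with a boundary component of genus at least two.
\end{abstract}

\noindent{\bf MSC 2020 classification}: 20F60, 06F15, 37C85, 20F05, 20J06.

\section{Introduction}

The left orders of a countable group $G$ form a compact, metrizable, totally disconnected space $\LO(G)$. Every left order has a dynamical realization, which belongs to the space $Rep_\#(G)$ of representations $G\to Homeo_+(\R)$ without global fixed points. Such a representation is {\em flexible} if it can be approximated in $Rep_\#(G)$ by representations that are not semi-conjugate to it. We call $G$ {\em totally flexible} if every element of $Rep_\#(G)$ is flexible. The realization of an isolated order is never flexible, so the orders of a non-trivial, left-orderable, totally flexible group form a Cantor set (see \S\ref{sec flex}).

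Free products have no isolated orders, by a theorem of Rivas \cite{rivas}. Alonso, Brum and Rivas \cite{ABR} proved that the cyclic amalgams $\F_n*_\Z\F_m$ with $n+m\geq 3$ are totally flexible. These are one-relator groups, and Alonso and Brum \cite[Question 1]{AB} went on to ask:
\begin{center}
{\em Can a one-relator group generated by three or more elements\\ have an isolated order?}
\end{center}
They ruled out isolated orders for the left-orderable groups $\F_n*_\Z H$, for HNN extensions of $\F_n$ over cyclic subgroups, and for the relators $tw_1tw_2tw_3$ with $w_i\in\F_n$, where always $n\geq 2$. They conjectured the same for $tw_1\cdots tw_k$ with $k\geq 4$. Our first result needs no assumption on the relator.

\begin{thm}\label{thm one}
Let $G=\langle x_1,\ldots,x_n\mid w\rangle$ with $n\geq 3$. Then $G$ is totally flexible.
\end{thm}

Torsion-free one-relator groups are left-orderable \cite{brodskii}, so the question has a negative answer.

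\begin{cor}\label{cor one}
If $G=\langle x_1,\ldots,x_n\mid w\rangle$ is torsion-free and $n\geq 3$, then $\LO(G)$ is a Cantor set.
\end{cor}

Theorem \ref{thm one} applies to non-faithful actions and to groups with torsion. The bound on $n$ is sharp, since the torus knot groups $\langle a,b\mid a^p=b^q\rangle$ have isolated orders \cite{ito,navas}. The proof also allows us to replace generators by arbitrary groups and to impose relators one after another.

\begin{thm}\label{thm products}
Let $A_1,\ldots,A_n$ be groups, $n\geq 2$, and let $w_j\in A_1*\cdots*A_j$ for $3\leq j\leq n$. Suppose that
$$G=(A_1*\cdots*A_n)/\langle\!\langle w_3,\ldots,w_n\rangle\!\rangle$$
is countable and left-orderable, and that each $A_i$ has non-trivial image in $G$. Then $G$ is totally flexible and $\LO(G)$ is a Cantor set.
\end{thm}

For countable groups, the case $n=2$ recovers Rivas's theorem, and the case $n=3$ contains the result of \cite{AB} on $\F_m*_\Z H$.

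The next theorem does not depend on the shape of a presentation. A subgroup $H\leq G$ is {\em co-amenable} if the action of $G$ on $G/H$ has F\o lner sets. This holds, for instance, if $H$ is normal with amenable quotient in a finite index subgroup of $G$.

\begin{thm}\label{thm betti}
Let $G$ be a finitely presented left-orderable group with a co-amenable locally free subgroup. If $b_1^{(2)}(G)>0$, then $G$ is totally flexible and $\LO(G)$ is a Cantor set.
\end{thm}

The hypothesis on $b_1^{(2)}$ cannot be dropped, because $\F_2\times\Z$ has isolated orders \cite{MR}.

\begin{cor}\label{cor examples}
The following groups are totally flexible, and their spaces of left orders are Cantor sets:
\begin{enumerate}
\item non-abelian limit groups;
\item finitely generated groups $F\rtimes\Z$ with $F$ free of infinite rank;
\item fundamental groups of compact orientable irreducible $3$-manifolds having a boundary component of genus at least two.
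\end{enumerate}
\end{cor}

The closest earlier result for general limit groups is due to Alonso, Antol\'\i n, Brum and Rivas \cite{AABR}. They proved that no positive cone of a non-abelian limit group is coarsely connected, and hence that none is finitely generated. This does not exclude isolated orders, whose cones need not be finitely generated \cite{rivas}.

All these examples can be used as building blocks.

\begin{thm}\label{thm amalgams}
Start with a group as in Corollary \ref{cor one}, Theorem \ref{thm products} or Theorem \ref{thm betti}. Perform finitely many operations, each of which is an HNN extension over an amenable subgroup, or an amalgamated product with an arbitrary group over an amenable subgroup. If the resulting group $G$ is countable and left-orderable, then it is totally flexible and $\LO(G)$ is a Cantor set. If it is also finitely generated, then none of its positive cones is coarsely connected.
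\end{thm}

In \cite{ABR,AB} the generators are modified near infinity while the relator is controlled by hand. We instead embed the line in an ordered vector space of Hahn series, on which the group acts linearly, and add a small cocycle $c$ to this linear action. The cocycles $c$ and $-c$ give actions that are both close to the original one and are mirror images of each other. If $c$ is not a coboundary, then these actions have no global fixed points, and it follows that they are not semi-conjugate.

Affine actions on lexicographically ordered modules go back to Plante \cite{plante}, and were developed by Brum, Matte Bon, Rivas and Triestino \cite{BMRT}. Our main algebraic input is Dubrovin's theorem that a non-zero element of the group ring of a left-ordered group acts invertibly on Hahn series \cite{dubrovin}. It suffices for Theorems \ref{thm one} and \ref{thm products}. For Theorem \ref{thm betti} we prove a matrix version of it for free groups with an arbitrary left order.

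Definitions and Dubrovin's theorem are in \S\ref{sec prelim}. In \S\ref{sec reduction} we state two main lemmas and derive the results above from them. The lemmas are proved in \S\ref{sec perturbation} and \S\ref{sec transfer}.

\section{Preliminaries}\label{sec prelim}

\subsection{Flexibility and isolated orders}\label{sec flex}

We give $Rep_\#(G)$ the topology in which $\rho_i\to\rho$ when $\rho_i(g)\to\rho(g)$ uniformly on compact sets for each $g\in G$. Two representations $\rho,\rho'$ are {\em semi-conjugate} if there is a non-decreasing map $\sigma:\R\to\R$, with image unbounded in both directions, such that $\sigma\rho(g)=\rho'(g)\sigma$ for all $g$. We use two facts from \cite[\S2]{ABR}. For background on orders see \cite{GOD}.

\begin{prop}\label{prop ABR}
Semi-conjugacy is an equivalence relation. The dynamical realization of an isolated left order on a non-trivial countable group is not flexible.
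\end{prop}

\subsection{Hahn modules}

By a {\em chain} we mean a non-empty totally ordered set $X$ with no least and no greatest element. Let $M=M(X)$ be the real vector space of functions $m:X\to\R$ such that every non-empty subset of the support of $m$ has a greatest element. The {\em top} of $m\neq0$ is the greatest element $\tau(m)$ of its support, and we put $\tau(0)=-\infty$. Declaring $m>0$ when $m(\tau(m))>0$ makes $M$ a totally ordered vector space. We write $\delta_x$ for the indicator function of $x\in X$.

The convex subspaces $M_x=\{m\mid\tau(m)\leq x\}$ form a basis of neighbourhoods of $0$ for a Hausdorff group topology. The word {\em small} will always refer to this topology. A {\em ball} is a coset $m+M_x$, that is, the set of series that agree with $m$ strictly above $x$. We need two elementary facts.
\begin{itemize}
\item[(H1)] The non-zero elements of a $d$-dimensional subspace of $M$ have exactly $d$ different tops. This is Gaussian elimination.
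\item[(H2)] A nested family of balls $m_i+M_{x_i}$ has a common point. Indeed, take the function that equals $m_i$ strictly above $x_i$, for each $i$, and is zero elsewhere.
\end{itemize}

A {\em $G$-chain} is a chain with an order preserving action of $G$ in which each element either acts trivially or has no fixed point. It is {\em free} if only the identity acts trivially. The formula $(gm)(x)=m(g^{-1}x)$ makes $M$ an $\R G$-module. Each $g\in G$ preserves the order of $M$ and satisfies $\tau(gm)=g\tau(m)$.

The following lemma is Dubrovin's \cite{dubrovin}; see also \cite{bergman}. We include a proof in our setting.

\begin{lem}\label{lem dubrovin}
\begin{enumerate}
\item Let $f:M\to M$ be linear. If there is an order automorphism $\varphi$ of $X$ with $\tau(fm)=\varphi(\tau(m))$ for all $m\neq0$, then $f$ is a homeomorphism.
\item If $X$ is a $G$-chain, each $\alpha\in\R G$ acts on $M$ either as zero or as a homeomorphism. If $X$ is free and $\alpha\neq0$, it acts as a homeomorphism.
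\end{enumerate}
\end{lem}

\begin{proof}
1. The map $f$ is injective. Suppose that $u$ is not in its image. For $m\in M$ put $r(m)=\varphi^{-1}(\tau(u-fm))$ and $B(m)=m+M_{r(m)}$. If $m'\in B(m)$, then $r(m')\leq r(m)$ and so $B(m')\subseteq B(m)$. By (H2) and Zorn's lemma, one of the balls $B(m)$ is minimal. But $f\delta_{r(m)}$ and $u-fm$ have the same top, so for a suitable $\lambda\in\R$ the point $m'=m+\lambda\delta_{r(m)}$ has $r(m')<r(m)$. Then $B(m')\subsetneq B(m)$, a contradiction. Thus $f$ is bijective, and it maps $M_x$ onto $M_{\varphi(x)}$.

2. Collect the terms of $\alpha$ that act in the same way on $X$. Unless everything cancels, $\alpha$ acts as $\sum a_ig_i$, where $a_i\neq0$ and the points $g_ix$ are pairwise distinct for every $x$. Part 1 then applies with $\varphi(x)=\max_ig_ix$, whose inverse is $x\mapsto\min_ig_i^{-1}x$.
\end{proof}

\subsection{Cocycles and affine actions}

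Let $X$ be a $G$-chain. A {\em cocycle} is a map $c:G\to M$ with $c(gh)=c(g)+gc(h)$. It defines an order preserving action on $M$ by
$$a_c(g)m=gm+c(g).$$
This action has a fixed point exactly when $c$ is a {\em coboundary}, that is, of the form $\partial p(g)=gp-p$ with $p\in M$. Cocycles carry the topology of pointwise convergence, which can be tested on a generating set.

For $G=\langle x_1,\ldots,x_n\mid r_1,\ldots,r_k\rangle$, the cocycles correspond through $u_i=c(x_i)$ to the solutions of the linear system
\begin{equation}\label{eq fox}
\sum_{i=1}^n\frac{\partial r_j}{\partial x_i}\,u_i=0\qquad(1\leq j\leq k),
\end{equation}
whose coefficients are the images in $\R G$ of the Fox derivatives. The same is true for cocycles with values in any $\R G$-module.

\begin{rem}\label{rem coboundary}
If $g$ acts non-trivially on $X$, then $g-1$ is injective on $M$ by Lemma \ref{lem dubrovin}. Hence a non-zero cocycle that vanishes at $g$ is not a coboundary.
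\end{rem}

\section{Reduction to main lemmas}\label{sec reduction}

\begin{defi}
A group $G$ is {\em soft on} a $G$-chain $X$ if there are arbitrarily small cocycles $G\to M(X)$ that are not coboundaries. A non-trivial left-orderable group is {\em soft} if it is soft on every free $G$-chain.
\end{defi}

Let $\rho\in Rep_\#(G)$, and let $\bar G$ be a left-ordered quotient of $G$ through which $\rho$ factors. The image $\rho(G)$ can always serve as $\bar G$, since $Homeo_+(\R)$ is left-orderable. Let $X_\rho=\R\times\bar G$, ordered lexicographically with the real coordinate first. The action $g(t,\gamma)=(\rho(g)t,g\gamma)$ makes $X_\rho$ a $G$-chain, which is free if $\bar G=G$. Our first lemma turns cocycles into perturbations.

\begin{lem}[Perturbation]\label{lem perturbation}
Let $G$ be countable and soft on $X_\rho$. Then every neighbourhood of $\rho$ in $Rep_\#(G)$ contains two representations that are not semi-conjugate to each other. In particular $\rho$ is flexible.
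\end{lem}

The second lemma transfers solutions of linear systems from $\ell^2$ to Hahn series. The group ring acts on $\ell^2(G)$ by left convolution.

\begin{lem}[Transfer]\label{lem transfer}
Let $G$ be a countable group with a co-amenable locally free subgroup, let $X$ be a free $G$-chain, and let $A$ be a finite matrix over $\R G$ with $n$ columns. If $Av=0$ has a non-zero solution in $\ell^2(G)^n$, then it has arbitrarily small non-zero solutions in $M(X)^n$.
\end{lem}

\noindent{\bf How the results follow.} By Lemma \ref{lem perturbation} with $\bar G=G$, a countable soft group is totally flexible. By Proposition \ref{prop ABR}, its space of orders then has no isolated points, and so is a Cantor set. For Theorems \ref{thm products}, \ref{thm betti} and \ref{thm amalgams} we therefore prove softness. Lemma \ref{lem transfer} is used only in \S\ref{sec betti}.

\subsection{One-relator groups}

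\begin{proof}[Proof of Theorem \ref{thm one}]
By Lemma \ref{lem perturbation} it suffices to show that $G$ is soft on every $G$-chain $X$ with non-trivial action. Renumber the generators so that $x_1$ acts non-trivially, and put $\alpha=\partial w/\partial x_2$ and $\beta=\partial w/\partial x_3$. By Lemma \ref{lem dubrovin}, $\beta$ acts on $M$ as a homeomorphism or as zero. For $0\neq u\in M$ define
$$(u_2,u_3)=\begin{cases}(u,\,-\beta^{-1}\alpha u)&\text{if $\beta$ acts as a homeomorphism,}\\ (0,\,u)&\text{if $\beta$ acts as zero,}\end{cases}$$
and let all other $u_i$ be zero. Then $\alpha u_2+\beta u_3=0$, so (\ref{eq fox}) holds and we obtain a non-zero cocycle. It vanishes at $x_1$, so it is not a coboundary by Remark \ref{rem coboundary}. It tends to $0$ with $u$.
\end{proof}

The proof shows that the groups in Corollary \ref{cor one} are soft, and the corollary follows.

\subsection{Iterated one-relator products}

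\begin{proof}[Proof of Theorem \ref{thm products}]
Let $X$ be a free $G$-chain, and for $2\leq j\leq n$ put $G_j=(A_1*\cdots*A_j)/\langle\!\langle w_3,\ldots,w_j\rangle\!\rangle$. The natural map $G_j\to G$ makes $X$ a $G_j$-chain, on which each of $A_1,\ldots,A_j$ acts non-trivially. We show by induction that $G_j$ is soft on $X$.

For $G_2=A_1*A_2$, take the cocycle that is zero on $A_1$ and equals $\partial p$ on $A_2$, with $p\neq0$ small. It is not a coboundary by Remark \ref{rem coboundary}.

Now let $j\geq3$. Given a cocycle $c$ of $G_{j-1}$ and $p\in M$, let $c_p$ be the cocycle of $G_{j-1}*A_j$ that restricts to $c$ and to $\partial p$ on the two factors. Write $w_j=g_1b_1\cdots g_lb_l$ with $g_i\in G_{j-1}$ and $b_i\in A_j$. Then
$$c_p(w_j)=c_0(w_j)+\beta p,\qquad\text{where }\ \beta=\sum_{i=1}^l g_1b_1\cdots g_{i-1}b_{i-1}g_i\,(b_i-1),$$
and $c_p$ descends to $G_j$ when this value is zero.

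If $\beta$ acts as a homeomorphism, take $p=-\beta^{-1}c_0(w_j)$. Then $c_p$ tends to $0$ with $c$, and it is not a coboundary if $c$ is not. If $\beta$ acts as zero, take $c=0$ and $p\neq0$ small, and apply Remark \ref{rem coboundary} as for $G_2$.
\end{proof}

\subsection{Groups with positive first $\ell^2$-Betti number}\label{sec betti}

We use the standard properties of von Neumann dimension, for which see \cite{luck}.

\begin{proof}[Proof of Theorem \ref{thm betti}]
The group $G$ is infinite. Choose a finite presentation in which $x_1\neq1$. The solutions of (\ref{eq fox}) in $\ell^2(G)^n$ form a Hilbert $G$-module of dimension $1+b_1^{(2)}(G)>1$. Its projection to the first coordinate therefore has non-zero kernel. In other words, the system formed by (\ref{eq fox}) and the equation $u_1=0$ has a non-zero $\ell^2$ solution.

By Lemma \ref{lem transfer}, this system has arbitrarily small non-zero solutions in $M(X)^n$ for every free $G$-chain $X$. These are cocycles, and by Remark \ref{rem coboundary} they are not coboundaries.
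\end{proof}

\begin{proof}[Proof of Corollary \ref{cor examples}]
We check the hypotheses of Theorem \ref{thm betti}. Recall that deficiency at least $2$ implies $b_1^{(2)}>0$, by counting dimensions in (\ref{eq fox}).

1. Limit groups are residually free, hence left-orderable. They are finitely presented \cite{sela} and free-by-(torsion-free nilpotent) \cite{kochloukova}. The non-abelian ones have $b_1^{(2)}>0$ \cite{pichot}.

2. Such a group is left-orderable, as an extension of left-orderable groups. By Feighn and Handel \cite{FH}, it is an HNN extension of a finitely generated free group $F_1$ along a free factor $F_0$, with $F$ generated by the conjugates of $F_1$. If $F_0=F_1$, then $F$ is an ascending union of groups of bounded rank, which is impossible for a free group of infinite rank. So $F_0\neq F_1$, and the deficiency is at least $2$.

3. Such a manifold $N$ is aspherical, has a $2$-dimensional spine, and satisfies $\chi(N)=\frac12\chi(\partial N)<0$. Thus $\pi_1(N)$ has deficiency at least $2$, and in particular $b_1(N)>0$. Compact orientable irreducible $3$-manifolds with $b_1>0$ have left-orderable fundamental groups \cite{BRW}. Finally, finitely generated $3$-manifold groups of rational cohomological dimension less than $3$ are virtually free-by-cyclic \cite{KL}.
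\end{proof}

\subsection{Amalgams, HNN extensions and positive cones}

\begin{proof}[Proof of Theorem \ref{thm amalgams}]
The initial group is soft, and all the intermediate groups embed in $G$. For the first assertion we may thus assume that $G$ is $A*_CB$ or $A*_C$, with $A$ soft and $C$ amenable, and prove that $G$ is soft. Let $X$ be a free $G$-chain, and let $c:A\to M$ be a cocycle.

We first find a point $p$, fixed by $a_c(C)$, that tends to $0$ with $c$. If $C$ is trivial, take $p=0$. Otherwise fix $1\neq z\in C$ and put $p=-(z-1)^{-1}c(z)$. The cocycle $d=c+\partial p$ vanishes at $z$. The ring $\R C$ is a domain by Lemma \ref{lem dubrovin}, and since $C$ is amenable it satisfies the Ore condition \cite{tamari}. So for each $g\in C$ there are $\alpha,\beta\in\R C$ with $\alpha\neq0$ and $\alpha(g-1)=\beta(z-1)$. The rule $h-1\mapsto d(h)$ defines an $\R C$-linear map on the augmentation ideal. Hence $\alpha d(g)=\beta d(z)=0$, and $d(g)=0$ by Lemma \ref{lem dubrovin}. This says that $a_c(g)$ fixes $p$.

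For $G=A*_CB$, extend $c$ by $-\partial p$ on $B$. For an HNN extension with $tCt^{-1}=C'$, let $p'$ be the corresponding point for $C'$ and put $c(t)=p'-tp$. The two sides of each defining relation then act by affine maps that have the same linear part and fix $p'$, so they agree. In both cases the extension tends to $0$ with $c$, and it is not a coboundary if $c$ is not. Hence $G$ is soft.

Suppose now that $G$ is finitely generated and has a coarsely connected positive cone $P$. Choose a finite symmetric generating set $\Sigma$ for which $P\cup\{1\}$ spans a connected subgraph of the Cayley graph. Let $X$ be $G$ with the left order in which $P=\{g\mid g<1\}$. By softness there is a cocycle $c$, not a coboundary, with $c(\Sigma)\subseteq M_1$.

If $g\leq h$, we can join $h$ to $g$ by a path in $h(P\cup\{1\})=\{k\mid k\leq h\}$. Along each edge of this path we have $c(ks)-c(k)=kc(s)\in M_k\subseteq M_h$. So the balls $B_h=c(h)+M_h$ are nested. By (H2) they meet in a single point. Since $a_c(g)B_h=B_{gh}$ for all $g,h\in G$, this point is fixed by $a_c$, a contradiction.
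\end{proof}

\section{Proof of Lemma \ref{lem perturbation}}\label{sec perturbation}

Write $X=X_\rho$. The orbits of $\rho$ are unbounded in both directions, so the only $G$-invariant initial segments of $X$ are $\emptyset$ and $X$. We first show that the affine actions inherit this property.

\begin{claim}\label{claim unbounded}
If $c$ is not a coboundary, then every orbit of $a_c$ is unbounded above and below in $M$.
\end{claim}

\begin{proof}
Otherwise $M$ has an $a_c$-invariant initial segment $I\neq\emptyset,M$. Let $Y$ be the set of $x\in X$ such that $I$ is a union of cosets of $M_x$. This is an initial segment of $X$. It is $G$-invariant, because $a_c(g)$ carries cosets of $M_x$ to cosets of $M_{gx}$. If $m\in I$ and $m'\notin I$, then $\tau(m'-m)\notin Y$. Hence $Y\neq X$, and so $Y=\emptyset$.

Thus for each $x$ some coset $B_x$ of $M_x$ meets both $I$ and its complement. It is unique, since the cosets are disjoint convex sets. By uniqueness the balls $B_x$ are nested and $a_c(g)B_x=B_{gx}$. By (H2), and because $X$ has no least element, they meet in exactly one point. This point is fixed by $a_c$, so $c$ is a coboundary.
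\end{proof}

Fix a finite set $\Sigma\subseteq G$, a compact interval $J$ and $\varepsilon>0$. We construct $\rho_+,\rho_-\in Rep_\#(G)$, not semi-conjugate to each other, such that
\begin{equation}\label{eq close}
|\rho_\pm(g)t-\rho(g)t|<2\varepsilon\qquad\text{for }g\in\Sigma,\ t\in J.
\end{equation}

\medskip\noindent{\bf Step 1: two actions on a line.} Choose $t_0<\cdots<t_l$ with $J\subseteq[t_0,t_l]$ and $\rho(g)t_{i+1}-\rho(g)t_i<\varepsilon$ for all $g\in\Sigma$ and $i<l$. Put $y_i=(t_i,1)\in X$. By softness there is a cocycle $c$, not a coboundary, with $\tau(c(g))<gy_0$ for all $g\in\Sigma$.

Let $\Omega\subseteq M$ be the rational span of all $G$-translates of the $\delta_{y_i}$ and of the values of $c$. It is invariant under $a_c$ and $a_{-c}$. It is countable and densely ordered without endpoints, so its Dedekind completion $\bar\Omega$ (without infinite points) is order isomorphic to $\R$. Both actions extend to actions on $\bar\Omega$ by increasing homeomorphisms. By Claim \ref{claim unbounded}, neither has a global fixed point.

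\medskip\noindent{\bf Step 2: coordinates in which they are close to $\rho$.} Fix a sign, and let $E\subseteq\Omega$ be the finite set formed by the points $\delta_{y_i}$ and the points
$$a_{\pm c}(g)\delta_{y_i}=\delta_{gy_i}\pm c(g)\qquad(g\in\Sigma).$$
All of them are positive, and their tops are $y_i$ and $gy_i$ respectively. For $m\in E$ let $\pi(m)$ be the real coordinate of $\tau(m)$, which is $t_i$ or $\rho(g)t_i$ respectively. Then $\pi:E\to\R$ is non-decreasing, and it separates the points $\delta_{y_i}$. We can therefore move its values by less than $\varepsilon$ to make it strictly increasing, while keeping $\delta_{y_i}\mapsto t_i$.

Extend the resulting map to an increasing homeomorphism $h_\pm:\bar\Omega\to\R$, and put $\rho_\pm(g)=h_\pm\, a_{\pm c}(g)\,h_\pm^{-1}$. Then $|\rho_\pm(g)t_i-\rho(g)t_i|<\varepsilon$ for $g\in\Sigma$ and all $i$. By monotonicity this gives (\ref{eq close}).

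\medskip\noindent{\bf Step 3: they are not semi-conjugate.} The map $m\mapsto-m$ conjugates $a_{-c}$ to $a_c$. So there is a decreasing homeomorphism $j$ of $\R$ with $j\rho_-(g)=\rho_+(g)j$ for all $g$.

Suppose that $\sigma$ is non-decreasing and $\sigma\rho_+(g)=\rho_-(g)\sigma$ for all $g$. Then $j\sigma$ is non-increasing and commutes with $\rho_+(G)$. The set $\{t\mid j\sigma(t)>t\}$ is therefore non-empty, bounded above and $\rho_+$-invariant. Its supremum is a global fixed point of $\rho_+$, contrary to Step 1.

Since semi-conjugacy is an equivalence relation, at least one of $\rho_+,\rho_-$ is not semi-conjugate to $\rho$. Hence $\rho$ is flexible. \qed

\section{On linear systems over free groups}\label{sec transfer}

We prove Lemma \ref{lem transfer} first for free groups. There, an $\ell^2$ solution forces a finite-dimensional degeneracy of the system, and this degeneracy in turn produces solutions in Hahn series.

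Let $F$ be a free group. Let $S$ consist of $1$ and finitely many elements of a basis of $F$, and put $k=|S|$. A {\em pencil} is a family $\A=(A_s)_{s\in S}$ of linear maps $V\to U$ between finite-dimensional real vector spaces. For every $\R F$-module $\Lambda$ it defines an operator
$$T=\sum_{s\in S}A_s\otimes s:\ V\otimes\Lambda\longrightarrow U\otimes\Lambda.$$
For a subspace $W\subseteq V$ write $\A W=\sum_sA_sW$. We say that $W$ is {\em shrunk} if $\dim\A W<\dim W$, and that $\A$ is a {\em Hall pencil} if it has no shrunk subspace. These notions come from the theory of non-commutative rank \cite{FR}.

\subsection{Two counting arguments}

Let $Y$ be a finite non-empty subset of a free $F$-set. Consider the bipartite graph on the disjoint union of $Y$ and $SY$, with an edge from $y$ to $sy$ for each $y\in Y$ and $s\in S$. It is a forest, because a cycle would spell a non-trivial element of $F$ with a fixed point. Counting vertices and edges gives
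\begin{equation}\label{eq forest}
|SY|=(k-1)|Y|+\kappa,
\end{equation}
where $\kappa\geq1$ is the number of components. If $\kappa=1$, then $SY$ lies in a single $F$-orbit.

Next let $0\neq v\in V\otimes\Lambda$. Write $v=\sum_{i=1}^dw_i\otimes\ell_i$, where the $w_i$ form a basis of a subspace $W\subseteq V$ and the $\ell_i$ form a basis of a subspace $L\subseteq\Lambda$. We call the elements of $L$ the {\em coordinates} of $v$, and put $SL=\sum_{s\in S}sL$. Consider the maps
$$\theta:U^*\to L^S,\quad\lambda\mapsto\Big(\sum_i\lambda(A_sw_i)\,\ell_i\Big)_{s\in S},\qquad\quad\mu:L^S\to SL,\quad(m_s)\mapsto\sum_ssm_s.$$
The kernel of $\theta$ is the annihilator of $\A W$, so $\theta$ has rank $\dim\A W$. The map $\mu$ is onto, and $\mu\theta(\lambda)=(\lambda\otimes\mathrm{id})(Tv)$. Suppose that $Tv=e\otimes u$ for some $e\in U$ and $u\in\Lambda$. Then $\mu\theta$ has rank $\epsilon$, where $\epsilon=0$ if $Tv=0$ and $\epsilon=1$ otherwise. Therefore
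\begin{equation}\label{eq relations}
\dim\A W\leq\dim\ker\mu+\epsilon=kd-\dim SL+\epsilon.
\end{equation}

The next lemma combines these counts. Its first part is a known consequence of Linnell's work \cite{linnell}. The two ways of passing from a subspace to finite sets in its proof are familiar from linear isoperimetry; compare Gromov \cite{gromov}.

\begin{lem}\label{lem counting}
\begin{enumerate}
\item If $T$ has non-zero kernel on $V\otimes\ell^2(F)$, then $\A$ has a shrunk subspace.
\item Let $\A$ be a Hall pencil and $X$ a free $F$-chain. Suppose that $0\neq v\in V\otimes M(X)$ and $Tv=e\otimes u$. Then $Tv\neq0$, and the tops of $u$ and of the non-zero coordinates of $v$ all lie in one $F$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $Tv=0$ with $v\neq0$, which we may take real. For $x\in F$, let $p(x)$ and $p'(x)$ be the squared norms of the orthogonal projections of $\delta_x$ onto $L$ and $SL$. Then $\sum_xp(x)=d$ and $\sum_xp'(x)=\dim SL$. Since $sL\subseteq SL$, we have $p'(sx)\geq p(x)$ for $s\in S$.

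For $0<t<\max p$ the set $Y_t=\{p>t\}$ is finite and non-empty, and $SY_t\subseteq\{p'>t\}$. By (\ref{eq forest}),
$$\dim SL\geq\int_0^{\max p}|SY_t|\,dt\geq(k-1)d+\max p>(k-1)d.$$
Now (\ref{eq relations}) with $\epsilon=0$ gives $\dim\A W<d=\dim W$.

2. Let $Y$ be the set of tops of the non-zero elements of $L$. By (H1), $|Y|=d$. Every point of $SY$ is the top of an element of $SL$, so $\dim SL\geq|SY|$. The Hall condition, (\ref{eq relations}) and (\ref{eq forest}) give
$$d\leq kd-\dim SL+\epsilon\leq kd-|SY|+\epsilon=d-\kappa+\epsilon.$$
Hence $\epsilon=\kappa=1$ and $\dim SL=|SY|$. So $Tv\neq0$, and the set of tops of $SL$ is exactly $SY$, which lies in one orbit. Finally, $L\subseteq SL$, and $u=\mu\theta(\lambda)\in SL$ for any $\lambda$ with $\lambda(e)=1$.
\end{proof}

\subsection{Invertibility of Hall pencils}

The following is our matrix version of Dubrovin's theorem. For a bi-invariant order on $F$, the invertibility follows from Lewin's theorem \cite{lewin}, and Gr\"ater \cite{grater} treats Conradian orders. We need it for arbitrary orders. The pairing between opposite Hahn modules used in Step 3 also appears in \cite{bergman}.

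\begin{lem}\label{lem invertible}
Let $\A$ be a Hall pencil with $\dim V=\dim U$, and let $X$ be a free $F$-chain. Then $T:V\otimes M\to U\otimes M$ is a homeomorphism.
\end{lem}

\begin{proof}
We use induction on $n=\dim V$, for all $S$ and $X$ simultaneously. The case $n=0$ is trivial.

\medskip\noindent{\bf Step 1: reduction to one variable.} Write $V=V'\oplus\R w$. Call a subspace $W\subseteq V'$ {\em critical} if $\dim\A W=\dim W$. The Hall condition and the inequality
$$\dim\A(W_1+W_2)\leq\dim\A W_1+\dim\A W_2-\dim\A(W_1\cap W_2)$$
show that a sum of critical subspaces is critical. Let $W_0$ be the largest one. As $\dim\A W_0<n$, we can choose $e\in U\setminus\A W_0$.

The induced pencil $\A':V'\to U/\R e$ is Hall. Indeed, passing to the quotient does not change $\dim\A W$ if $W$ is critical, and lowers it by at most one otherwise. Choose a splitting $U=U'\oplus\R e$ and write
$$T=\begin{pmatrix}T'&B\\ C&D\end{pmatrix}.$$
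Here $T'$ is the operator of $\A'$, a homeomorphism by induction. By block elimination, it suffices to prove that the Schur complement
$$f=D-CT'^{-1}B:M\to M$$
is a homeomorphism. For $m\in M$, the vector $v(m)=(-T'^{-1}Bm,\,m)$ has $m$ as a coordinate and satisfies $Tv(m)=e\otimes f(m)$. In particular $f$ is injective, by Lemma \ref{lem counting}(2).

\medskip\noindent{\bf Step 2: $f$ preserves the order of tops.} Suppose that $m_1,m_2$ are non-zero, with $\tau(m_1)<\tau(m_2)$ but $\tau(fm_1)\geq\tau(fm_2)$. Order $X'=X\times\{1,2\}$ lexicographically with $(x,2)<(x,1)$, and let $F$ act on the first factor. Then $X'$ is a free $F$-chain and $M(X')=M\oplus M$ as a module.

The vector $v=(v(m_1),v(m_2))\in V\otimes M(X')$ satisfies $Tv=e\otimes(fm_1,fm_2)$. Its coordinate $(m_1,m_2)$ has its top in $X\times\{2\}$, while $(fm_1,fm_2)$ has its top in $X\times\{1\}$. These tops lie in different orbits, contradicting Lemma \ref{lem counting}(2).

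Thus $\tau(m_1)<\tau(m_2)$ implies $\tau(fm_1)<\tau(fm_2)$, and the map $\varphi(x)=\tau(f\delta_x)$ is strictly increasing. Every $m\neq0$ is a non-zero multiple of $\delta_{\tau(m)}$ plus a series with smaller top. It follows that $\tau(fm)=\varphi(\tau(m))$.

\medskip\noindent{\bf Step 3: $\varphi$ is onto.} Let $M^*$ be the Hahn module of $X$ with the order reversed. The pairing $\langle m,m^*\rangle=\sum_xm(x)m^*(x)$ between $M$ and $M^*$ is a finite sum, because a set that is well-ordered in both directions is finite. The adjoint of $T$ is $T^*=\sum_sA_s^{\mathsf t}\otimes s^{-1}$, the operator of the transposed pencil $\A^{\mathsf t}$, indexed by $S^{-1}$.

The transpose of a square Hall pencil is Hall. To see this, let $Z\subseteq U^*$ and put $W=(\A^{\mathsf t}Z)^\perp$. Then $\A W\subseteq Z^\perp$, so
$$n-\dim\A^{\mathsf t}Z=\dim W\leq\dim\A W\leq n-\dim Z.$$
This applies to $\A$ and to $\A'$. Hence $T'^*$ is invertible by induction, and Step 2 applies to the Schur complement $f^*=D^*-B^*(T'^*)^{-1}C^*$ on $M^*$. So the map $\psi(y)=\min\operatorname{supp}(f^*\delta_y)$ is strictly increasing, where the minimum refers to the original order of $X$.

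Since $f^*$ is adjoint to $f$, we have $(f\delta_x)(y)=(f^*\delta_y)(x)$ for all $x,y$. Given $y$, put $x=\psi(y)$. Then $(f\delta_x)(y)\neq0$, so $\varphi(x)\geq y$. Also $(f^*\delta_{\varphi(x)})(x)\neq0$, so $\psi(\varphi(x))\leq x=\psi(y)$, and therefore $\varphi(x)\leq y$. Hence $\varphi(x)=y$.

Thus $\varphi$ is an order automorphism, and $f$ is a homeomorphism by Lemma \ref{lem dubrovin}(1).
\end{proof}

\subsection{Proof of Lemma \ref{lem transfer}}

\noindent{\bf Case I: $G=F$ is free.} We first rewrite the system as a pencil. For each unknown $v_j$, and each suffix $g$ of a reduced word occurring in $A$, introduce an unknown $v_{j,g}$ standing for $gv_j$, with $v_{j,1}=v_j$. For suffixes $sg$ and $s^{-1}g$, where $s$ is a basis element, impose respectively
$$v_{j,sg}-sv_{j,g}=0\qquad\text{and}\qquad sv_{j,s^{-1}g}-v_{j,g}=0.$$
The original equations become real linear relations among the $v_{j,g}$. We obtain a system $Tv=0$ given by a pencil $\A$. In every module, forgetting the new unknowns is a linear bijection from its solutions to those of $Av=0$.

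By Lemma \ref{lem counting}(1), $\A$ has a shrunk subspace. Let $W$ be one of least dimension, and write $W=W'\oplus\R w$. By minimality the restriction of $\A$ to $W'$ is Hall, and
$$\dim W'\leq\dim\A W'\leq\dim\A W\leq\dim W-1=\dim W'.$$
By Lemma \ref{lem invertible}, $T$ restricts to a homeomorphism $T':W'\otimes M\to\A W\otimes M$. For $m\neq0$, the vector $w\otimes m-T'^{-1}T(w\otimes m)$ is then a non-zero solution, and it tends to $0$ with $m$.

\medskip\noindent{\bf Case II: the general case.} Let $H\leq G$ be co-amenable and locally free. We first find an $\ell^2$ solution supported on finitely many cosets of $H$, by a dimension count in the style of Cheeger and Gromov \cite{CG}.

The kernel $K\subseteq\ell^2(G)^n$ of $A$ is closed and invariant under right translations, and $\eta=\dim_GK>0$. Let $E\subseteq G$ be a finite symmetric set containing $1$ and the supports of the entries of $A$. By co-amenability there is a finite non-empty $\Phi\subseteq G/H$ such that $\Psi=E^2\Phi$ satisfies
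$$n\,|\Psi\setminus\Phi|<\eta\,|\Phi|.$$
Let $P$ be the orthogonal projection onto $K$, and let $\Pi$ be the orthogonal projection onto the functions supported on the cosets in $\Psi$. Both commute with right translations by $H$. Let $K'$ be the closure of $\Pi K$. The operator $\Pi P\Pi$ is a positive contraction with range in $K'$, so
$$\dim_HK'\geq\operatorname{tr}_H(\Pi P\Pi)=\eta\,|\Psi|>n\,|\Psi\setminus\Phi|.$$
The right-hand side is the $H$-dimension of the space of functions supported on $\Psi\setminus\Phi$. Hence $K'$ contains a vector $v\neq0$ supported on $\Phi$.

The function $Av$ is supported on $E\Phi$. On the other hand, the values of $Av'$ on $E\Phi$ depend only on the restriction of $v'$ to $\Psi$. They therefore vanish for all $v'\in\Pi K$, and by continuity for all $v'\in K'$. So $Av=0$.

Choose a representative $g_q$ of each coset $q\in G/H$. Write $v=\sum_{q\in\Phi}g_qv_q$ with $v_q\in\ell^2(H)^n$, and $Ag_q=\sum_{p\in E\Phi}g_pA_{pq}$ with matrices $A_{pq}$ over $\R H$. Then
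\begin{equation}\label{eq blocks}
\sum_{q\in\Phi}A_{pq}v_q=0\qquad(p\in E\Phi).
\end{equation}
The coefficients of this finite system lie in $\R F$ for a finitely generated subgroup $F\leq H$, and $F$ is free. Restrict $(v_q)$ to a coset $Fh$ on which it is non-zero, and translate on the right. This gives a non-zero solution of (\ref{eq blocks}) in $\ell^2(F)$.

By Case I, (\ref{eq blocks}) has arbitrarily small non-zero solutions $(m_q)$ in $M(X)$. Restricting such a solution to an orbit $Hx\subseteq X$ on which it is non-zero gives another solution, at least as small. So we may assume that all the $m_q$ are supported on $Hx$. The vector $\sum_{q\in\Phi}g_qm_q$ is annihilated by $A$ and can be made arbitrarily small. It is non-zero, because $G$ acts freely and so the sets $g_qHx$ are pairwise disjoint. \qed

\begin{rem}
The co-amenable subgroup in Theorem \ref{thm betti} is used only through Lemma \ref{lem transfer}. We do not know whether that lemma holds for all left-orderable groups. If it does, then no finitely presented left-orderable group with $b_1^{(2)}>0$ has an isolated order. Related questions about matrices acting on Hahn series arise in the approach of Dubrovin and Bergman \cite{bergman} to Mal'cev's problem of embedding group algebras of left-orderable groups in division rings.
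\end{rem}

\end{document}
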